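\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{terminology}{Terminology}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\bk}{\bar{k}}

\begin{document}
\title{A Short Proof of the Equilibrium Structure of a Duopoly
with Heterogeneous Availability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two sellers who compete in price for a fixed demand, each holding a
random number of units that only she observes. Lotfi and Sarkar determined the
structure of every Nash Equilibrium (NE) of this game when neither seller can meet
the demand alone. Up to a threshold of availability a seller quotes the price cap.
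Beyond it she randomizes over adjacent intervals, which move down as her
availability grows. We give a short, self-contained proof of their theorem. It
rests on one observation: a seller stops short of a higher price only if some
competitor who can take sales from her quotes a price in between. This
observation excludes jumps and gaps, orders the intervals, and gives the lower
bound on the thresholds. The method also yields the converse, once a missing
condition is added, and the uniqueness of the symmetric NE.
\end{abstract}

\section{Introduction}

\subsection*{The Research Challenges and Goals}
\IEEEPARstart{T}{wo} sellers hold random stocks of the same commodity. Each sees
her own stock and quotes a unit price, and buyers go first to the cheaper seller.
A strategy therefore consists of one price distribution for each availability
level. Lotfi and Sarkar~\cite{LS} introduced this model for markets in spare
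spectrum, bandwidth and power. Their main theorem \cite[Theorem~1]{LS} describes
how these distributions fit together in any NE.

The proof in \cite{LS} passes through three lemmas, seven properties and two
corollaries. Its most delicate step is the ordering of the support sets. For this
step, a difference of profits is shown to be strictly monotone over the whole
range of prices. That requires knowing that the highest availability level reaches
the lowest price, which is proved by a further contradiction argument from the
absence of jumps and gaps. The price cap then needs its own treatment. Our goal is
a proof that avoids this chain.

\subsection*{Contributions}
We describe the game in Section~\ref{sec:model} and prove the theorem in full in
Section~\ref{sec:main}. Three changes account for the simplification.
\begin{enumerate}
\item We work with the profit that a seller would earn if she won all ties.
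\emph{Every} point of a support set maximizes this function, including end points
and the price cap. This removes the boundary cases and the explicit undercutting
estimates.
\item We isolate one deviation, a price increase, in Lemma~\ref{lem:raise}. This
lemma does the work of the separate arguments for Properties~2, 4 and~5 and
Lemma~3 of \cite{LS}.
\item To order the support sets we need a strict inequality only between the two
prices being compared, and Lemma~\ref{lem:raise} supplies it directly. The global
strictness result \cite[Lemma~2]{LS} is no longer needed, and the ordering does
not depend on the absence of jumps or gaps.
\end{enumerate}
The later sections are not needed for the main theorem.
Section~\ref{sec:converse} proves the converse, and shows that its statement in
\cite[Theorem~2]{LS} needs one more condition. Section~\ref{sec:sym} treats the
symmetric market, where one paragraph replaces the three lemmas and the property
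of \cite[Appendix~D]{LS}. Section~\ref{sec:random} covers random demand.

\subsection*{Related Literature}
The closest work is \cite{LS}, and we know of no other proof of its theorem. The
model and the results are due to its authors. So is the idea of comparing
availability levels through profit per available unit, which leads to
inequality~\eqref{eq:cross} below. Deducing monotone choices from such an
inequality is the single-crossing method; see \cite{MS}. Excluding jumps by
undercutting and gaps by raising prices is classical \cite{Varian,OP}. For sellers
without private information, \cite{BLN} uses left limits of profits and the fact
that a seller's prices must be matched by her competitors' prices. What we add is
a form of this matching fact that records the competitor's availability, and its
use as the source of strictness in the single-crossing step.

Another line of work studies neighboring models. Availability is zero or one in
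\cite{JR,KS}. Siegel~\cite{Siegel} constructs the equilibrium of an asymmetric
all-pay auction with discrete signals. Fabra and Llobet~\cite{FL} and Somogyi,
Vergote and Vir\'ag~\cite{SVV} find prices that decrease with a privately known
capacity in other market models. Our proofs invoke no result from any of these
papers.

\section{Market Model and Problem Formulation}\label{sec:model}

\subsection{Market Model}
The sellers are $k\in\{1,2\}$, and $\bk$ is the competitor of $k$. Seller $k$ has
$i\in\{0,\dots,m_k\}$ units with probability $q_{ki}$, independently of $\bk$. We
call $i\in\{1,\dots,m_k\}$ a \emph{level} of $k$. The demand is $d$ units, and
throughout
\[
\max\{m_1,m_2\}\le d<m_1+m_2 .
\]
The second inequality is the standing assumption of \cite{LS}; without it the
sellers do not compete. We take all $q_{ki}$ to be positive. This is assumed in
\cite{LS} for $i=0$ and used there implicitly for $i\ge1$, since an NE places no
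restriction on a level that never occurs. Remark~\ref{rem:zero} covers levels of
probability zero.

Prices lie in $[0,v]$, and each unit sold costs $c$, where $0\le c<v$. Suppose
that a seller has $i$ units and her competitor has $j$. She sells $i$ units if her
price is the lower one, and $\min\{i,d-j\}$ units if it is the higher one. At equal
prices the buyers choose between the sellers at random. We use only the following
consequence: she sells all $i$ units if $i+j\le d$, and fewer than $i$ in
expectation if $i+j>d$.

\begin{terminology}
At level $i$, seller $k$ draws her price from the distribution $\Phi_{ki}$. Its
(closed) support set is $S_{ki}$, and $\tp_{ki}=\min S_{ki}$. We put $\tp_{k0}=v$
and $e_k=d-m_{\bk}$. Her expected profit from the price $x$ at level $i$ is
$u_{ki}(x)$.
\end{terminology}

\begin{definition}
A strategy profile is an \emph{NE} if neither seller can raise her expected profit
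by changing only her own distributions. Equivalently, each $\Phi_{ki}$ gives
probability one to the maximizers of $u_{ki}$.
\end{definition}

\subsection{Problem Formulation}
Fix any strategy profile. When an undercutting competitor has $j$ units, a seller
with $i$ units is left with the fraction
\[
\lambda(i,j)=\max\Big\{0,\;1-\frac{d-j}{i}\Big\}\in[0,1]
\]
of her stock. This fraction is positive exactly when $i+j>d$. It is non-decreasing
in $i$, and
\begin{equation}\label{eq:lambda}
\lambda(l,j)>\lambda(i,j)\qquad\text{if } i<l \text{ and } d-l<j<d .
\end{equation}

\begin{terminology}
When seller $k$ is under discussion, $J$ and $Y$ are the random availability and
price of $\bk$, with $Y=v$ if $J=0$. For $x\in[c,v]$, let
\[
w_{ki}(x)=(x-c)\Big(1-\E\big[\lambda(i,J)\,\one\{Y<x\}\big]\Big).
\]
\end{terminology}

This is the profit per available unit that $k$ would earn if she won all ties.
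Hence, for $x>c$,
\begin{equation}\label{eq:uw}
u_{ki}(x)\le i\,w_{ki}(x),\quad\text{with equality if and only if }
\PP(Y=x,\ J>d-i)=0 .
\end{equation}
The function $w_{ki}$ is left-continuous, and its right limit at $x<v$ is
\begin{equation}\label{eq:drop}
w_{ki}(x^+)=w_{ki}(x)-(x-c)\,\E\big[\lambda(i,J)\,\one\{Y=x\}\big]\le w_{ki}(x).
\end{equation}
It is therefore upper semicontinuous, and attains its maximum $\pi_{ki}$ on a
closed set. This set excludes $c$, because
$w_{ki}(c)=0<q_{\bk0}(v-c)\le w_{ki}(v)$.

Finally, consider two levels $i<l$ of seller $k$. We have
$w_{ki}(x)-w_{kl}(x)=(x-c)g(x)$, where
\[
g(x)=\E\big[(\lambda(l,J)-\lambda(i,J))\,\one\{Y<x\}\big]
\]
is non-negative and non-decreasing. Thus, for $c\le x<y\le v$,
\begin{equation}\label{eq:cross}
w_{kl}(y)-w_{kl}(x)\;\le\; w_{ki}(y)-w_{ki}(x)-(y-x)\,g(y).
\end{equation}

\section{Properties of an NE when $d>\max\{m_1,m_2\}$}\label{sec:main}

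\begin{theorem}[Lotfi and Sarkar {\cite[Theorem~1]{LS}}]\label{thm:main}
Let $d>\max\{m_1,m_2\}$. For every NE there are thresholds $l_1,l_2$ such that the
following hold for $k=1,2$.
\begin{enumerate}
\item Every level $i\le l_k$ of seller $k$ quotes $v$ with probability one.
Moreover, $e_k\le l_k\le m_k-1$ and $l_1+l_2\in\{d-1,d\}$.
\item The distribution $\Phi_{k,l_k+1}$ has support set $[\tp_{k,l_k+1},v]$ and no
jump below $v$. It jumps at $v$ for at most one seller, and then by less than $1$.
\item For $l_k+2\le i\le m_k$, the distribution $\Phi_{ki}$ is continuous and has
support set $[\tp_{ki},\tp_{k,i-1}]$. Moreover, $\tp_{1m_1}=\tp_{2m_2}$.
\item For every level $i$, the profit $u_{ki}$ is constant on
$S_{ki}\setminus\{v\}$.
\end{enumerate}
\end{theorem}

For example, take $c=0$, $v=1$, $d=3$, $m_1=m_2=2$, $q_{12}=1/4$ and $q_{22}=1/2$.
There is an NE with $l_1=l_2=1$ in which $\Phi_{12}(x)=8-7/x$ and
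$\Phi_{22}(x)=4-7/(2x)$ on $[7/8,1)$. Only the second of these two distributions
jumps at $v$.

We fix an NE for the rest of the section. After two lemmas, we establish the
following.
\begin{enumerate}
\item There are no jumps below $v$, and the support sets of each seller cover the
same interval $[\tp,v]$ (Property~\ref{prop:cover}).
\item Higher levels quote lower prices (Property~\ref{prop:order}).
\end{enumerate}
Only Property~\ref{prop:order} uses the strict inequality $d>\max\{m_1,m_2\}$.

\subsection{Two Basic Lemmas}
A seller can come arbitrarily close to winning a tie by shading her price. She
must therefore earn the maximum of $w_{ki}$ per available unit.

\begin{lemma}\label{lem:tie}
(a) Every $x\in S_{ki}$ satisfies $x>c$ and $w_{ki}(x)=\pi_{ki}$.
(b) If $i+j>d$, then $\Phi_{ki}$ and $\Phi_{\bk j}$ do not jump at the same price.
\end{lemma}

\begin{proof}
Equality in \eqref{eq:uw} fails for at most countably many $x$, and $w_{ki}$ is
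left-continuous. As $u_{ki}\le0$ on $[0,c]$, it follows that
$\sup u_{ki}=i\pi_{ki}>0$. So a price $x$ drawn from $\Phi_{ki}$ almost surely
satisfies $x>c$ and
\[
i\pi_{ki}=u_{ki}(x)\le i\,w_{ki}(x)\le i\pi_{ki}.
\]
The closed set of maximizers of $w_{ki}$ thus has probability one, and contains
$S_{ki}$. This proves (a). Also, equality holds in \eqref{eq:uw} almost surely, and
hence at every jump of $\Phi_{ki}$. This proves (b).
\end{proof}

The next lemma is the observation announced in the abstract. Every remaining step
uses it.

\begin{lemma}\label{lem:raise}
If $x\in S_{ki}$ and $x<y\le v$, then $\PP(x\le Y<y,\ J>d-i)>0$.
\end{lemma}

\begin{proof}
Otherwise the expectation in the definition of $w_{ki}$ is the same at $x$ and at
$y$. Then $w_{ki}(y)=\frac{y-c}{x-c}\,w_{ki}(x)>\pi_{ki}$ by
Lemma~\ref{lem:tie}(a), which is impossible.
\end{proof}

\subsection{There Are No Jumps Below $v$ and No Gaps}
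A jump or a gap would leave an interval $[x,y)$ free of the competition that
Lemma~\ref{lem:raise} requires. Write $S_k=\bigcup_i S_{ki}$ and
$\tp=\min(S_1\cup S_2)$.

\begin{property}\label{prop:cover}
No $\Phi_{ki}$ jumps below $v$. Moreover, $\tp<v$ and $S_1=S_2=[\tp,v]$.
\end{property}

\begin{proof}
Suppose that $\Phi_{ki}$ jumps at $x<v$, and let $j>d-i$ be a level of $\bk$. By
\eqref{eq:drop}, $w_{\bk j}(x^+)<w_{\bk j}(x)$. So $S_{\bk j}$ misses $(x,y)$ for
all $y>x$ close enough to $x$, by Lemma~\ref{lem:tie}(a). By
Lemma~\ref{lem:tie}(b), $\Phi_{\bk j}$ does not jump at $x$. One $y$ serves for all
such $j$, and this contradicts Lemma~\ref{lem:raise}.

If $\tp=v$, then $\Phi_{1m_1}$ and $\Phi_{2m_2}$ both jump at $v$, contrary to
Lemma~\ref{lem:tie}(b). Thus $\tp<v$. Suppose that some $y\in(\tp,v]$ is not in
$S_1\cup S_2$, and let $x$ be the largest point of $S_1\cup S_2$ below $y$. There is
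no jump at $x$, so neither seller quotes in $[x,y)$ with positive probability. This
again contradicts Lemma~\ref{lem:raise}. Hence $S_1\cup S_2=[\tp,v]$. Finally,
letting $y\downarrow x$ in Lemma~\ref{lem:raise} shows that every $x<v$ in $S_k$
belongs to the closed set $S_{\bk}$. So both sets contain $[\tp,v)$, and being
closed they equal $[\tp,v]$.
\end{proof}

\subsection{Higher Levels Quote Lower Prices}
The competitors who keep level $i$ from raising her price take a strictly larger
fraction of the stock of any higher level.

\begin{property}\label{prop:order}
If $i<l$, then $\max S_{kl}\le\min S_{ki}$.
\end{property}

\begin{proof}
Let $x\in S_{ki}$ and $x<y\le v$. Since $J\le m_{\bk}<d$, Lemma~\ref{lem:raise}
gives
\begin{equation}\label{eq:strict}
\PP(Y<y,\ d-l<J<d)>0 .
\end{equation}
By \eqref{eq:lambda}, this makes $g(y)$ positive in \eqref{eq:cross}. Therefore
\[
w_{kl}(y)-w_{kl}(x)<w_{ki}(y)-w_{ki}(x)\le0 ,
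\]
and $y\notin S_{kl}$. Both of the last two steps use Lemma~\ref{lem:tie}(a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
By Properties~\ref{prop:cover} and~\ref{prop:order}, the non-empty closed sets
$S_{km_k},\dots,S_{k1}$ are arranged from left to right and cover $[\tp,v]$. Hence
\[
S_{ki}=[\tp_{ki},\tp_{k,i-1}]\quad(1\le i\le m_k),\qquad
\tp_{1m_1}=\tp_{2m_2}=\tp<v .
\]
Let $l_k$ be the largest $i\ge0$ with $\tp_{ki}=v$. Then $l_k\le m_k-1$. The levels
up to $l_k$ have support set $\{v\}$, level $l_k+1$ has a non-degenerate interval
ending at $v$, and the higher levels stay below $v$. As there are no jumps below
$v$, this gives parts 1--3, except for the bounds on $l_1+l_2$, the bound
$l_k\ge e_k$, and the claim that at most one $\Phi_{k,l_k+1}$ jumps.

If $l_1+l_2>d$, then $l_1,l_2\ge1$, and $\Phi_{1l_1}$ and $\Phi_{2l_2}$ both jump at
$v$. This contradicts Lemma~\ref{lem:tie}(b), so $l_1+l_2\le d$. Next, take $x<v$
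larger than both $\tp_{1,l_1+1}$ and $\tp_{2,l_2+1}$. Then $x\in S_{1,l_1+1}$, and
$l_2+1$ is the only level of seller 2 whose support set meets $[x,v)$.
Lemma~\ref{lem:raise} with $y=v$ yields
\[
(l_1+1)+(l_2+1)>d .
\]
Thus $l_1+l_2\ge d-1$, and $l_k\ge d-1-l_{\bk}\ge d-m_{\bk}=e_k$. By the same
inequality and Lemma~\ref{lem:tie}(b), $\Phi_{1,l_1+1}$ and $\Phi_{2,l_2+1}$ do not
both jump at $v$.

Finally, equality holds in \eqref{eq:uw} for $x<v$, because there are no jumps
there. Hence $u_{ki}=i\pi_{ki}$ on $S_{ki}\setminus\{v\}$, which is part 4.
\end{proof}

\begin{remark}\label{rem:zero}
Suppose that $q_{ki}=0$ for some $0<i<m_k$, and discard these levels. The two
lemmas and the two properties hold for the remaining levels with the same proofs.
Let $a_k$ be the least remaining level with $\tp_{ki}<v$. Let $b_k$ be the greatest
with $\tp_{ki}=v$, or $0$ if there is none. The argument above gives
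$b_1+b_2\le d<a_1+a_2$, so we can choose $l_k\in\{b_k,\dots,a_k-1\}$ with
$l_1+l_2\in\{d-1,d\}$. Theorem~\ref{thm:main} then holds for the remaining levels,
with $a_k$ in place of $l_k+1$ and the next smaller remaining level in place of
$i-1$.
\end{remark}

\section{Sufficiency of the Properties}\label{sec:converse}

Every NE described by Theorem~\ref{thm:main} satisfies one further condition:
\begin{equation}\label{eq:extra}
\text{if } l_1+l_2=d,\text{ then neither } \Phi_{1,l_1+1}\text{ nor }
\Phi_{2,l_2+1}\text{ jumps at } v .
\end{equation}
Indeed, in this case $l_{\bk}=d-l_k\ge1$, so Lemma~\ref{lem:tie}(b) applies to the
levels $l_k+1$ and $l_{\bk}$.

\begin{theorem}\label{thm:converse}
Let $d\ge\max\{m_1,m_2\}$. A strategy profile that satisfies parts 1--4 of
Theorem~\ref{thm:main} and condition \eqref{eq:extra} is an NE.
\end{theorem}

The idea is that \eqref{eq:cross} makes $w_{ki}$ rise until it reaches $S_{ki}$ and
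fall afterwards.

\begin{proof}
Let $\tp=\tp_{1m_1}=\tp_{2m_2}$. There are no jumps below $v$, so expected sales are
positive and non-increasing in the price on $[0,v)$. Hence $u_{km_k}$ is strictly
increasing on $[0,c]$, zero at $c$ and positive above $c$. Since $S_{km_k}$ is a
non-degenerate interval, part 4 forces $\tp>c$. By parts 1--3 and
\eqref{eq:extra}, no two opposing levels with sum above $d$ jump at the same price.
So equality holds in \eqref{eq:uw} almost surely under $\Phi_{ki}$, and it suffices
to show that every point of $S_{ki}$ maximizes $w_{ki}$.

On $[c,\tp]$ we have $w_{ki}(x)=x-c$. The intervals $S_{kl}$ with $l>l_k$ cover
$[\tp,v]$, and $w_{kl}$ is constant on $S_{kl}$ by part 4 and left-continuity. By
\eqref{eq:cross}, $w_{ki}$ is non-decreasing on $S_{kl}$ if $l>i$, and
non-increasing on $S_{kl}$ if $l<i$. Thus $w_{ki}$ is non-decreasing to the left of
$S_{ki}$, constant on it, and non-increasing to its right.
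\end{proof}

Condition \eqref{eq:extra} is absent from the statement of \cite[Theorem~2]{LS},
although the last step of the proof there relies on it. It cannot be dropped. Take
$c=0$, $v=1$, $d=4$, $m_1=m_2=3$, $q_{13}=1/4$ and $q_{23}=1/2$. Let levels $1$ and
$2$ quote $v$, and let $\Phi_{13}(x)=6-5/x$ and $\Phi_{23}(x)=3-5/(2x)$ on
$[5/6,1)$. Then $u_{13}=u_{23}=5/2$ on this interval, and parts 1--4 hold with
$l_1=l_2=2$. But $\Phi_{12}$ and $\Phi_{23}$ both jump at $v$, so by
Lemma~\ref{lem:tie}(b) the profile is not an NE.

\section{The Symmetric Setting}\label{sec:sym}

Now let $m_1=m_2=m$ and $q_{1i}=q_{2i}=q_i$. An NE is \emph{symmetric} if both
sellers use the same distributions, and we then omit the index $k$.

\begin{theorem}[{\cite[Theorem~3]{LS}}]\label{thm:sym}
Parts 1--4 of Theorem~\ref{thm:main} also hold for every symmetric NE when $d=m$.
\end{theorem}

\begin{proof}
The inequality $d>m$ was used only to obtain \eqref{eq:strict}. Let $i<l$,
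$x\in S_i$ and $x<y\le v$. The competitor also uses $\Phi_i$, so
$\PP(Y<y,\ J=i)>0$. As $0<i<d$, this proves \eqref{eq:strict} for $l=d$, and the
proof of Property~\ref{prop:order} then gives $\max S_d\le x$. Since $\Phi_d$ does
not jump at $x$, we get $\PP(Y\ge x,\ J=d)=0$. Lemma~\ref{lem:raise} now gives
\eqref{eq:strict} for every $l>i$.
\end{proof}

The symmetric NE found in \cite[Section~V]{LS} follows. For
$\lfloor d/2\rfloor<i\le m$, put
\[
N_i=i-\sum_{j>i}(i+j-d)\,q_j,\qquad \delta_i=(2i-d)\,q_i ,
\]
and note that $\delta_i>0$ and $N_i-\delta_i\ge iq_0>0$.

\begin{corollary}
For $m\le d<2m$ there is exactly one symmetric NE. The levels
$i\le\lfloor d/2\rfloor$ quote $v$, and for the higher levels
\[
\tp_i-c=\Big(1-\frac{\delta_i}{N_i}\Big)(\tp_{i-1}-c),\qquad
\Phi_i(x)=\frac{N_i}{\delta_i}\cdot\frac{x-\tp_i}{x-c}\quad
\text{on } [\tp_i,\tp_{i-1}] .
\]
\end{corollary}

\begin{proof}
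By Theorems~\ref{thm:main} and~\ref{thm:sym}, both thresholds equal
$\lfloor d/2\rfloor$, and by symmetry no higher level has a jump. For such a level,
$u_i(x)=(x-c)(N_i-\delta_i\Phi_i(x))$ on $S_i\setminus\{v\}$. This is constant while
$\Phi_i$ rises continuously from $0$ to $1$, which forces the formulas. Conversely,
the formulas define a profile that satisfies parts 1--4 and \eqref{eq:extra}. It is
an NE by Theorem~\ref{thm:converse}.
\end{proof}

\section{Random Demand}\label{sec:random}

As in \cite[Section~VI]{LS}, let the demand be a random variable $D$, independent
of the availabilities and not observed by the sellers. Let $d$ be its least
positive value of positive probability, and suppose that
$\max\{m_1,m_2\}<d<m_1+m_2$. Conditioning on $D>0$ multiplies all profits by a
constant, so we may assume $D\ge d$. Replace $\lambda(i,j)$ by
$\E[\max\{0,1-(D-j)/i\}]$. This still lies in $[0,1]$, is positive exactly when
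$i+j>d$, is non-decreasing in $i$, and satisfies \eqref{eq:lambda}.
Relation~\eqref{eq:uw} also remains valid. Section~\ref{sec:main} uses nothing else
about the demand, so Theorem~\ref{thm:main} holds with the same proof.

\section{Conclusion}

We proved the structure theorem of Lotfi and Sarkar from two short lemmas. The
first says that every point of a support set is optimal when ties are won. The
second says that a seller who does not raise her price must face competition in
between. Together with the per-unit comparison of \cite{LS}, they determine the
shape and order of the support sets and the behavior at the price cap. The same
tools give the corrected converse and the unique symmetric NE.

\end{document}
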